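\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sE}{\mathcal{E}_p}
\newcommand{\sF}{\mathcal{F}_p}
\newcommand{\G}[1]{\Gamma_p\langle #1\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\VM}{\mathrm{VM}}
\newcommand{\VD}{\mathrm{VD}}
\newcommand{\PI}{\mathrm{PI}}
\newcommand{\CAP}{\mathrm{Cap}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
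\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\LIP}{LIP}

\title{Walk dimension, pure unrectifiability and\\ curve modulus of every exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study complete, volume doubling, regular local $p$-Dirichlet spaces that satisfy a Poincar\'e inequality with scale function $\Psi$. If the capacity upper bound also holds and $\liminf_{r\downarrow0}\Psi(r)/r^p=0$, we show that one null set contains almost all of every rectifiable curve. Hence the $q$-modulus vanishes for every $q\in[1,\infty]$. On an Ahlfors $\alpha$-regular space of $p$-walk dimension $\beta>p$, this set has Hausdorff dimension at most $\alpha-\kappa(\beta-p)$ for a structural constant $\kappa>0$. If the lower limit is positive, the $q$-modulus is nontrivial for all $q$ above some $q_0<p$, and no chain condition is needed. Without the capacity bound, we find the exact condition on $(p,q,\Psi)$ that forces the $q$-modulus to vanish. For $q>p$ it is a Wiener-type integral test.
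\end{abstract}

\section{Introduction}

The modulus of a curve family compares length with volume. On many fractals it is zero for every family, even though any two points are joined by a rectifiable curve. The standard Sierpi\'nski carpet is the classical example \cite[Proposition 4.3.3]{MT10}. In the same spirit, Weaver \cite{Wea00} showed that the carpet and the gasket have no nonzero metric derivations. These results rest on the explicit construction of the sets. We derive statements of this kind from functional inequalities.

\begin{definition}
Let $q\in[1,\infty]$. A metric measure space $(X,d,m)$ satisfies $\VM_q$ if the family of all nonconstant curves in $X$ has zero $q$-modulus.
\end{definition}

Our starting point is a theorem of Chen \cite[Theorem 1.2]{Che26}. Let $p\in(1,\infty)$, and consider a complete regular local $p$-Dirichlet space with volume doubling $\VD$ and the Poincar\'e inequality $\PI_p(\Psi)$. These notions are defined in Section~\ref{s.pre}. Throughout the paper we write
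\[
\psi(r):=\Psi(r)/r^p .
\]
Chen proved that $\VM_p$ holds if $\liminf_{r\downarrow0}\psi(r)=0$. He also proved that $\VM_p$ fails if this lower limit is positive, provided that the capacity upper bound $\CAP_p(\Psi)_\le$ and the chain condition hold.

The property $\VM_q$ becomes stronger as $q$ increases \cite[Section 3]{Che26}. So that theorem leaves open the vanishing of the modulus for $q>p$, and its non-vanishing for $q<p$. It also does not say where the rectifiable curves lie. Our first result addresses these questions and removes the chain condition. For $\kappa>0$, we call $N\subset X$ \emph{$\kappa$-thin} if, for each $\varepsilon>0$, it can be covered by countably many balls $B(x_i,s_i)$ with
\[
s_i<\varepsilon\quad\text{and}\quad \sum_i m(B(x_i,s_i))\,\psi(s_i)^{-\kappa}<\varepsilon .
\]

\begin{theorem}\label{t.main}
Let $p\in(1,\infty)$, and let $(X,d,m,\sE,\sF,\Gamma_p)$ be a complete regular local $p$-Dirichlet space satisfying $\VD$, $\PI_p(\Psi)$ and $\CAP_p(\Psi)_\le$.
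\begin{enumerate}[label=\textup{(\arabic*)}]
\item Suppose $\liminf_{r\downarrow0}\psi(r)=0$. Then there is a $\kappa$-thin $G_\delta$ set $N$ such that $X\setminus N$ is purely $1$-unrectifiable. Here $\kappa>0$ depends only on the structural constants. Moreover, $m(N)=0$, and $\VM_q$ holds for every $q\in[1,\infty]$.
\item Suppose $\liminf_{r\downarrow0}\psi(r)>0$. Then every purely $1$-unrectifiable Borel set is $m$-null, and there is $q_0\in[1,p)$ such that $\VM_q$ fails for every $q\in[q_0,\infty]$.
\end{enumerate}
\end{theorem}

For part (1), we consider the set where the energy of a cutoff function is large. At each of a sequence of scales, this set contains a proportion at least $\delta$ of every curve, but only a proportion $O(\delta^p)$ of every ball. The set $N$ consists of the points that lie in such sets with frequency at least $\delta/2$, and a large deviation count shows that it is thin. For part (2), we obtain a Poincar\'e inequality for upper gradients and apply the theorem of Keith and Zhong \cite{KZ08}.

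The first half of Chen's theorem does not use the capacity bound. Our second result is its optimal form. It shows in particular that the capacity bound cannot be dropped from Theorem~\ref{t.main}-(1).

\begin{theorem}\label{t.test}
Let $p\in(1,\infty)$ and $q\in[1,\infty)$, and let $\Psi$ be a scale function. The following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every complete regular local $p$-Dirichlet space satisfying $\VD$ and $\PI_p(\Psi)$ satisfies $\VM_q$.
\item Either $q\le p$ and $\liminf_{r\downarrow0}\psi(r)=0$, or $q>p$ and
\begin{equation}\label{e.wiener}
\int_0^1\Big(\frac{r^q}{\Psi(r)}\Big)^{1/(q-1)}\frac{dr}{r}=\infty .
\end{equation}
\end{enumerate}
For $\Psi(r)=r^\beta$, these conditions hold if and only if $\beta>p$ and $q\le\beta$.
\end{theorem}

On Ahlfors regular spaces, thinness becomes a drop in dimension.

\begin{corollary}\label{c.dim}
Assume the hypotheses of Theorem~\ref{t.main} with $\Psi(r)=r^\beta$, and let $m$ be Ahlfors $\alpha$-regular. The following are equivalent.
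\begin{enumerate}[label=\textup{(\alph*)}]
\item $\beta>p$.
\item There is a Borel set $N$ with $\dim_{\mathrm H}N<\alpha$ whose complement is purely $1$-unrectifiable.
\item $\VM_q$ holds for every $q\in[1,\infty]$.
\item $\VM_q$ holds for some $q\in[p,\infty]$.
\end{enumerate}
When they hold, one can take $\dim_{\mathrm H}N\le\alpha-\kappa(\beta-p)$, with $\kappa>0$ structural.
\end{corollary}

\begin{remark}\label{r.lit}
We compare these results with earlier work and note their limits.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Eriksson-Bique and Murugan \cite{EBM26} showed that a space with sub-Gaussian heat kernel estimates of walk dimension $\beta>2$ is not a Lipschitz differentiability space. Apart from \cite{Che26}, this is the closest result we know. For $p=2$ and $\Psi(r)=r^\beta$, the qualitative part of Theorem~\ref{t.main}-(1) is closely related to it; see Corollary~\ref{c.lds}. The points of our statement are the size estimate for $N$ and the generality of $p$ and $\Psi$. In particular, $\psi$ may tend to zero arbitrarily slowly.
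\item Yang \cite{Yan25,Yan26} considered a family of $p$-energies indexed by an interval, under the chain condition. He proved that their walk dimensions satisfy either $\beta_p=p$ for all $p$, or $\beta_p>p$ for all $p$. Self-improvement of the case $\beta_p=p$ below the exponent $p$, which we use in part (2), already appears in \cite{Yan25}. Our hypotheses involve only one energy.
\item The exponent $q_0$ must depend on the space. For each $q<p$, Proposition~\ref{p.ex2} gives a space as in Theorem~\ref{t.main}-(2), with $\Psi(r)=r^p$, on which $\VM_q$ holds. We do not determine the best value of $\kappa$.
\end{enumerate}
\end{remark}

Sections~\ref{s.main} and~\ref{s.test} contain the proofs of Theorems~\ref{t.main} and~\ref{t.test}. Section~\ref{s.app} gives the proof of Corollary~\ref{c.dim} and applications to diffusions. The examples are constructed in Appendix~\ref{s.ex}.

\begin{notation}
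We fix the following conventions.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Balls are open. For $B=B(x,r)$ we put $\lambda B:=B(x,\lambda r)$ and $u_B:=\fint_Bu\,dm$.
\item $S^{(s)}:=\{x:\dist(x,S)<s\}$. An \emph{$s$-net} of $S$ is a maximal subset of $S$ whose points are at mutual distance at least $s$.
\item $|T|$ is the Lebesgue measure of $T\subset\R$, and $\mathcal H^1$ is the one-dimensional Hausdorff measure.
\item $\LIP[f]$ is the Lipschitz constant of $f$, and $\osc_Sf:=\sup_Sf-\inf_Sf$.
\item $a\lesssim b$ means $a\le Cb$, and $a\asymp b$ means $a\lesssim b\lesssim a$. In Section~\ref{s.main}, $C$ is structural unless we say otherwise.
\end{enumerate}
\end{notation}

\subsection{Preliminaries}\label{s.pre}

Let $(X,d)$ be a complete separable metric space with at least two points, and let $m$ be a Borel measure on $X$. The condition $\VD$ means that
\[
0<m(B(x,2r))\le C_{\VD}\,m(B(x,r))<\infty\qquad\text{for all }x\in X,\ r>0 .
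\]
Under $\VD$, closed balls are compact. Also, for each fixed $L$, the balls of radius $Ls$ centred on an $s$-net have bounded overlap. We use the framework of \cite{Che26}.

\begin{definition}
The tuple $(X,d,m,\sE,\sF,\Gamma_p)$ is a \emph{regular local $p$-Dirichlet space} if the following hold.
\begin{enumerate}[label=\textup{(D\arabic*)}]
\item $\sF$ is a linear subspace of $L^p(X,m)$. Each $u\in\sF$ has a finite Borel measure $\G{u}$ of total mass $\sE(u)$. For each Borel set $U$, the map $u\mapsto\G{u}(U)^{1/p}$ is a seminorm.
\item If $u\in\sF$ and $g:\R\to\R$ is Lipschitz with $g(0)=0$, then $g\circ u\in\sF$ and $\G{g\circ u}\le\LIP[g]^p\,\G{u}$.
\item If $u\in\sF$ is a.e.\ constant on an open set $U$, then $\G{u}(U)=0$.
\item $\sF$ is complete for the norm $(\sE(u)+\|u\|_p^p)^{1/p}$. The set $\sF\cap C_c(X)$ is dense in $\sF$ and uniformly dense in $C_c(X)$.
\item If $u_j\in\sF$, $u_j\to u$ in $L^p$ and $\sup_j\sE(u_j)<\infty$, then $u\in\sF$ and $\G{u}(U)\le\liminf_j\G{u_j}(U)$ for all Borel sets $U$.
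\end{enumerate}
\end{definition}

Since $2(u\vee v)=u+v+|u-v|$, (D1) and (D2) give $u\vee v\in\sF$ and
\begin{equation}\label{e.max}
\sE(u\vee v)^{1/p}\le\sE(u)^{1/p}+\sE(v)^{1/p}.
\end{equation}

A \emph{scale function} is an increasing homeomorphism $\Psi$ of $(0,\infty)$ such that, for some $C_\Psi\ge1$ and $\beta_1,\beta_2>0$,
\begin{equation}\label{e.scale}
C_\Psi^{-1}(R/r)^{\beta_1}\le\Psi(R)/\Psi(r)\le C_\Psi(R/r)^{\beta_2}\qquad(0<r\le R).
\end{equation}

\begin{definition}
The inequality $\PI_p(\Psi)$ holds if there are $C_{\PI}$ and $A$ such that, for all $B=B(x,r)$ and $u\in\sF$,
\[
\int_B|u-u_B|^p\,dm\le C_{\PI}\,\Psi(r)\,\G{u}(AB).
\]
The bound $\CAP_p(\Psi)_\le$ holds if there are $C_{\CAP}$ and $A$ such that every ball $B=B(x,r)$ has a \emph{cutoff}. This is a function $\varphi\in\sF$ with $\varphi=1$ a.e.\ on $B$, $\varphi=0$ a.e.\ off $AB$, and $\sE(\varphi)\le C_{\CAP}\,m(B)/\Psi(r)$.
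\end{definition}

We use the same $A\ge2$ in both conditions. By (D2) we take cutoffs with values in $[0,1]$, and we choose Borel versions for which the two identities hold at every point. The \emph{structural constants} are $p$, $C_{\VD}$, $C_{\PI}$, $C_{\CAP}$, $A$, $C_\Psi$, $\beta_1$ and $\beta_2$.

A Borel function $\rho:X\to[0,\infty]$ is \emph{admissible} for a curve family $\Lambda$ if $\int_\gamma\rho\,ds\ge1$ for all locally rectifiable $\gamma\in\Lambda$. The modulus $\Mod_q(\Lambda)$ is the infimum of $\|\rho\|_q^q$ over admissible $\rho$, or of $\|\rho\|_\infty$ when $q=\infty$. By scaling and summing admissible functions (cf.\ \cite[Lemma 5.2.8]{HKST15}), $\VM_q$ is equivalent to the following:
\begin{equation}\label{e.fuglede}
\text{some Borel $0\le\rho\in L^q$ has }\int_\gamma\rho\,ds=\infty\text{ on every nonconstant rectifiable curve.}
\end{equation}
A Borel function $g\ge0$ is an \emph{upper gradient} of $f$ if $|f(x)-f(y)|\le\int_\gamma g\,ds$ for every rectifiable curve $\gamma$ from $x$ to $y$.

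A Borel set $S\subset X$ is \emph{purely $1$-unrectifiable} if $\mathcal H^1(S\cap\gamma(T))=0$ for every compact $T\subset\R$ and every Lipschitz map $\gamma:T\to X$. By a \emph{fragment} we mean a map $\sigma:T\to X$, with $T\subset\R$ compact and $|T|>0$, such that
\[
\tfrac12|s-t|\le d(\sigma(s),\sigma(t))\le|s-t|\qquad(s,t\in T).
\]
We use two consequences of Kirchheim's metric differentiation theorem and area formula \cite{Kir94}. For the first, see also \cite[Lemma 1.11]{AGPP22}.
\begin{enumerate}[label=\textup{(K\arabic*)}]
\item A Borel set that is not purely $1$-unrectifiable contains the image of a fragment.
\item If $S$ is purely $1$-unrectifiable, then $\int_\gamma\one_S\,ds=0$ for every rectifiable curve $\gamma$.
\end{enumerate}

\section{Proof of Theorem \ref{t.main}}\label{s.main}

In this section we assume the hypotheses of Theorem~\ref{t.main}, and we fix a number $R_0$ with $0<R_0<\frac12\diam X$. The first three statements are of a known type; compare \cite{Mur20,KM20}. We prove them in order to make clear that no chain condition enters.

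\begin{lemma}\label{l.conn}
$X$ is connected. Moreover, if $B=B(x,R)$ with $R\le R_0$ and $f=d(x,\cdot)$, then
\begin{equation}\label{e.lower}
\fint_B|f-f_B|\,dm\gtrsim R .
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $X$ is the disjoint union of nonempty open sets $U$ and $V$. Let $B$ be a ball that meets both. The set $U\cap\overline{AB}$ is compact, so some function in $C_c(X)$ equals $1$ on it and $0$ on $V$. Approximate this function uniformly within $1/3$ by $u_0\in\sF\cap C_c(X)$, and put $u=((3u_0-1)\vee0)\wedge1\in\sF$. Then $u=1$ on $U\cap AB$ and $u=0$ on $V$. By (D3), $\G{u}(AB)=0$. By $\PI_p(\Psi)$, $u$ is a.e.\ constant on $B$, which is a contradiction.

Since $X$ is connected, there is $y$ with $d(x,y)=R/2$. We have $f<R/8$ on $B(x,R/8)$ and $f>3R/8$ on $B(y,R/8)$. So $|f-f_B|\ge R/8$ on one of these two balls, and $\VD$ gives \eqref{e.lower}.
\end{proof}

\begin{lemma}\label{l.two}
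Let $f$ be Lipschitz on $X$, let $0<r\le R$, and let $B=B(x,R)$. Then
\[
\fint_B|f-f_B|\,dm\lesssim r\LIP[f]+\Big(\frac{\Psi(R)}{\Psi(r)}\fint_{2AB}\big(\osc_{B(y,2Ar)}f\big)^p\,dm(y)\Big)^{1/p}.
\]
\end{lemma}

\begin{proof}
Let $Z$ be an $r$-net of $AB$, and let $\varphi_z$ be a cutoff for $B(z,r)$. The set $Z$ is finite, so after adding a constant we may assume that $f\ge0$ on $Z$. With the convention $\max\emptyset=0$, put
\[
h_t:=\max\{\varphi_z:z\in Z,\ f(z)>t\},\qquad u:=\int_0^\infty h_t\,dt .
\]
The integral is a finite linear combination of elements of $\sF$, so $u\in\sF$.

Fix $z\in Z$. Put $Z_z:=Z\cap B(z,(A+1)r)$ and $M_z:=\max_{Z_z}f$. On $B(z,r)$, only the cutoffs indexed by $Z_z$ can be nonzero. Also, on that ball, $h_t=1$ for $t<f(z)$ and $h_t=0$ for $t\ge M_z$. Hence
\[
u=f(z)+\int_{f(z)}^{M_z}\max\{\varphi_{z'}:z'\in Z_z,\ f(z')>t\}\,dt\qquad\text{on }B(z,r).
\]
By (D1), (D3), \eqref{e.max} and $\VD$,
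\[
\G{u}(B(z,r))\le(M_z-f(z))^p\Big(\sum_{z'\in Z_z}\sE(\varphi_{z'})^{1/p}\Big)^p\lesssim(M_z-f(z))^p\,\frac{m(B(z,r))}{\Psi(r)} .
\]
For $y\in B(z,r)$ we have $Z_z\subset B(y,2Ar)$. Therefore $M_z-f(z)\le\osc_{B(y,2Ar)}f$ and $|u(y)-f(y)|\le2Ar\LIP[f]$. The balls $B(z,r)$ cover $AB$, lie in $2AB$ and have bounded overlap. Summing over $z$ gives
\[
\G{u}(AB)\lesssim\Psi(r)^{-1}\int_{2AB}\big(\osc_{B(y,2Ar)}f\big)^p\,dm(y).
\]
The lemma follows by applying $\PI_p(\Psi)$ to $u$ on $B$.
\end{proof}

\begin{corollary}\label{c.mono}
If $0<r\le R\le R_0$, then $\psi(r)\lesssim\psi(R)$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{l.two} to $f=d(x,\cdot)$. By \eqref{e.lower} and $\Psi(R)\ge\Psi(r)$, we get $R\lesssim r(\Psi(R)/\Psi(r))^{1/p}$.
\end{proof}

The next proposition is the main step. Its proof begins with the usual maximal function estimate for Sobolev functions, as in \cite{Haj96}. Corollary~\ref{c.mono} makes this estimate strong enough to cross the gaps of a fragment.

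\begin{proposition}\label{p.key}
There is a structural constant $C_1$ with the following property. Let $\delta\in(0,\frac12]$ and $0<r<R\le R_0$, and suppose that $\psi(r)\le\delta^p\psi(R)$. Then there is an open set $E\subset X$ such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $m(E^{(2r)}\cap B(x,2R))\le C_1\delta^p\,m(B(x,R))$ for every $x\in X$;
\item for every fragment $\sigma:T\to X$ and every closed interval $J$ of length $12AR$,
\[
|J\setminus T|+|J\cap\sigma^{-1}(E)|\ge\delta|J| .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: the set $E$ and its volume.} Let $\lambda>0$, to be chosen in Step 3. Let $Z$ be an $R$-net of $X$, and let $\varphi_z$ be a cutoff for $B(z,2R)$. Call $B(x,s)$ \emph{$z$-heavy} if
\[
x\in B(z,13AR),\qquad r\le s\le24A^2R,\qquad \G{\varphi_z}(B(x,s))>\lambda^p\,\frac{m(B(x,s))}{\Psi(R)} .
\]
Let $E_z$ be the union of the $z$-heavy balls, and put $E:=\bigcup_zE_z$.

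The set $E_z^{(2r)}$ is covered by the balls $3B$ with $B$ $z$-heavy. By the $5r$-covering lemma, there are disjoint $z$-heavy balls $B_i$ such that the balls $15B_i$ cover $E_z^{(2r)}$. Thus
\[
m(E_z^{(2r)})\lesssim\sum_im(B_i)\le\lambda^{-p}\,\Psi(R)\,\sE(\varphi_z)\lesssim\lambda^{-p}\,m(B(z,R)).
\]
Since $E_z^{(2r)}\subset B(z,32A^2R)$, only boundedly many of these sets meet a given ball $B(x,2R)$. Hence
\begin{equation}\label{e.vol}
m(E^{(2r)}\cap B(x,2R))\lesssim\lambda^{-p}\,m(B(x,R)).
\end{equation}

\emph{Step 2: two estimates off $E$.} Fix $z\in Z$, and put
\[
v(x):=(\varphi_z)_{B(x,r)},\qquad\omega(x,s):=\fint_{B(x,s)}|\varphi_z-(\varphi_z)_{B(x,s)}|\,dm .
\]
Let $x\in B(z,13AR)\setminus E$ and $r\le s\le24AR$. The ball $B(x,As)$ is not $z$-heavy, so $\PI_p(\Psi)$ gives $\omega(x,s)\lesssim\lambda(\Psi(s)/\Psi(R))^{1/p}$. We use Corollary~\ref{c.mono} when $s\le R$, and \eqref{e.scale} when $s>R$. For $s=2r$ we also use the hypothesis $\psi(r)\le\delta^p\psi(R)$. This gives
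\begin{equation}\label{e.omega}
\omega(x,s)\lesssim\lambda s/R,\qquad\omega(x,2r)\lesssim\lambda\delta r/R .
\end{equation}

Let $x,y\in B(z,13AR)\setminus E$ satisfy $d(x,y)\le\ell$, where $r\le\ell\le12AR$. Telescoping over the radii $2^{-i}\ell\ge r$ gives
\[
|v(x)-(\varphi_z)_{B(x,\ell)}|\lesssim\sum_{i\ge0:\,2^{-i}\ell\ge r}\omega(x,2^{-i}\ell)\lesssim\lambda\ell/R,
\]
and the same holds at $y$. Both $B(x,\ell)$ and $B(y,\ell)$ lie in $B(x,2\ell)$. So the averages of $\varphi_z$ over these two balls differ by at most $C\omega(x,2\ell)$. When $\ell=r$, these averages are $v(x)$ and $v(y)$. By \eqref{e.omega},
\begin{equation}\label{e.steps}
|v(x)-v(y)|\lesssim\lambda\ell/R,\qquad\text{and}\qquad|v(x)-v(y)|\lesssim\lambda\delta r/R\quad\text{if }d(x,y)\le r .
\end{equation}

\emph{Step 3: following a fragment.} Let $G:=J\cap\sigma^{-1}(X\setminus E)$, which is compact. We must show that $|J\setminus G|\ge\delta|J|$, so we may assume that $|J\setminus G|<|J|/2$. Put $a=\min G$ and $b=\max G$. Then $b-a>6AR$, and so $d(\sigma(a),\sigma(b))>3AR$.

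Choose $z\in Z$ with $d(z,\sigma(a))<R$, and let $v$ be as in Step 2. Then $\sigma(G)\subset B(z,13AR)\setminus E$. The ball $B(\sigma(a),r)$ lies in $B(z,2R)$. The ball $B(\sigma(b),r)$ misses $B(z,2AR)$, because $A\ge2$. Hence $v(\sigma(a))=1$ and $v(\sigma(b))=0$.

Put $t_0=a$. Given $t_i\in G$ with $t_i<b$, define $t_{i+1}$ as follows.
\begin{itemize}
\item If $G\cap(t_i,t_i+r]\ne\emptyset$, let $t_{i+1}$ be its largest element. Call this a short step.
\item Otherwise let $t_{i+1}$ be the smallest element of $G\cap(t_i+r,b]$. Call this a long step.
\end{itemize}
We always have $t_{i+2}>t_i+r$, so we reach $b$ in at most $3|J|/r$ steps. For the long steps, the intervals $(t_i,t_{i+1})$ are disjoint subsets of $J\setminus G$. Apply the second estimate of \eqref{e.steps} to the short steps, and the first, with $\ell=t_{i+1}-t_i$, to the long steps. We obtain
\[
1\le\sum_i|v(\sigma(t_{i+1}))-v(\sigma(t_i))|\le C_2\lambda\Big(\delta+\frac{|J\setminus G|}{|J|}\Big),
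\]
where $C_2$ is structural. Choose $\lambda=(2C_2\delta)^{-1}$. Then this inequality gives (ii), and \eqref{e.vol} gives (i).
\end{proof}

We now combine the scales. The counting is the one familiar from sets defined by digit frequencies \cite{Egg49}.

\begin{proof}[Proof of Theorem \ref{t.main}-(1)]
Put $C_3:=C_{\VD}C_1$. Since $p>1$, we can fix a structural $\delta\in(0,\frac12]$ with $2eC_3\delta^{p-1}\le e^{-1}$. Define $\kappa>0$ by $\delta^{-p\kappa}=e^{\delta/4}$.

The function $\psi$ is continuous and positive, with lower limit $0$ at the origin. So there are radii $R_0=r_0>r_1>\cdots$ with $\psi(r_k)=\delta^{pk}\psi(R_0)$, and necessarily $r_k\to0$. Let $E_k$ be the set of Proposition~\ref{p.key} for $(r,R)=(r_{k+1},r_k)$. Define
\[
f_n:=\frac1n\sum_{k=0}^{n-1}\one_{E_k},\qquad N_n:=\{f_n\ge\delta/2\},\qquad N:=\bigcap_{l\ge1}\bigcup_{n\ge l}N_n .
\]
Each $N_n$ is open, so $N$ is a $G_\delta$ set.

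\emph{Step 1: $X\setminus N$ is purely $1$-unrectifiable.} If not, then by (K1) there is a fragment $\sigma:T\to X\setminus N$. Divide $\R$ into consecutive closed intervals of length $12Ar_k$, and let $U_k$ be the union of those that meet $T$. Summing Proposition~\ref{p.key}-(ii) over these intervals gives
\[
|U_k\setminus T|+|\sigma^{-1}(E_k)|\ge\delta|T| .
\]
Since $T$ is compact, $|U_k\setminus T|\to0$. Hence $\liminf_n\int_Tf_n\circ\sigma\,dt\ge\delta|T|$. On the other hand, $0\le f_n\le1$, and $\limsup_nf_n\le\delta/2$ off $N$. Fatou's lemma gives $\limsup_n\int_Tf_n\circ\sigma\,dt\le\delta|T|/2$, which is a contradiction.

\emph{Step 2: intersections.} Suppose that a Borel set $S$ satisfies $m(S\cap B(y,s))\le a\,m(B(y,s))$ for all $y\in X$. Then, for every Borel set $W$,
\begin{equation}\label{e.avg}
m(S\cap W)\le C_{\VD}\,a\,m(W^{(s)}).
\end{equation}
Indeed, the balls $B(y,s)$ centred on an $s$-net of $W$ cover $W$, and the balls $B(y,s/2)$ are disjoint subsets of $W^{(s)}$.

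Put $F_k:=E_k^{(r_{k+1})}$. We claim that, for $k_1<\dots<k_j$ and $x\in X$,
\begin{equation}\label{e.prod}
m\big(F_{k_1}\cap\dots\cap F_{k_j}\cap B(x,r_{k_1})\big)\le C_{\VD}^{\,j-1}(C_1\delta^p)^j\,m(B(x,r_{k_1})).
\end{equation}
For $j=1$ this follows from Proposition~\ref{p.key}-(i). For the induction step, apply \eqref{e.avg} with
\[
S=F_{k_2}\cap\dots\cap F_{k_j},\qquad s=r_{k_2}\le r_{k_1+1},\qquad W=F_{k_1}\cap B(x,r_{k_1}).
\]
Then $W^{(s)}\subset E_{k_1}^{(2r_{k_1+1})}\cap B(x,2r_{k_1})$, so Proposition~\ref{p.key}-(i) proves the claim. By \eqref{e.prod} and \eqref{e.avg}, every Borel set $W$ satisfies
\begin{equation}\label{e.prod2}
m(F_{k_1}\cap\dots\cap F_{k_j}\cap W)\le(C_3\delta^p)^j\,m(W^{(R_0)}).
\end{equation}

\emph{Step 3: $N$ is $\kappa$-thin.} Put $j=\lceil\delta n/2\rceil$. Every point of $N_n^{(r_n)}$ lies in at least $j$ of the sets $F_0,\dots,F_{n-1}$. Since $\binom nj\le(en/j)^j\le(2e/\delta)^j$, \eqref{e.prod2} gives
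\[
m(N_n^{(r_n)}\cap W)\le(2eC_3\delta^{p-1})^j\,m(W^{(R_0)})\le e^{-\delta n/2}\,m(W^{(R_0)}).
\]
Fix a ball $B(o,L)$, and let $Y_n$ be an $r_n$-net of $N_n\cap B(o,L)$. The balls $B(y,r_n/2)$, $y\in Y_n$, are disjoint subsets of $N_n^{(r_n)}\cap B(o,L+R_0)$. By the choice of $\kappa$,
\[
\sum_{y\in Y_n}m(B(y,r_n))\,\psi(r_n)^{-\kappa}\le C_{\VD}\,\psi(R_0)^{-\kappa}\,m(B(o,L+2R_0))\,e^{-\delta n/4}.
\]
The right side is summable in $n$. For each $l$, the balls $B(y,r_n)$ with $n\ge l$ and $y\in Y_n$ cover $N\cap B(o,L)$. So this set is $\kappa$-thin. A countable union of $\kappa$-thin sets is $\kappa$-thin, and hence so is $N$.

Finally, $\psi$ is bounded on $(0,R_0]$ by Corollary~\ref{c.mono}, so $m(N)=0$. By (K2), the function $\rho=\infty\cdot\one_N$ satisfies \eqref{e.fuglede} for every $q\in[1,\infty]$.
\end{proof}

For the second part we quote two results. Write $\operatorname{lip}_af(y):=\lim_{s\downarrow0}\LIP[f|_{B(y,s)}]$. For $f$ in the Newtonian space $N^{1,p}(X)$, let $g_f$ denote the minimal $p$-weak upper gradient; see \cite{HKST15}.
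\begin{enumerate}[label=\textup{(R\arabic*)}]
\item \emph{Density in energy} \cite{AGS13,EB23}. Let $X$ be complete and separable, let $m$ be finite on balls, and let $f\in N^{1,p}(X)$. Then there are Lipschitz functions $f_i$ with $f_i\to f$ and $\operatorname{lip}_af_i\to g_f$ in $L^p$.
\item \emph{The local Keith--Zhong theorem} \cite[Theorem 1.4]{BB18}. Let $X$ be locally compact and $p>1$. Suppose that the doubling property and the $(1,p)$-Poincar\'e inequality for upper gradients hold locally, with uniform constants. Then, for some $q_0\in[1,p)$, the $(1,q_0)$-Poincar\'e inequality for upper gradients holds locally.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{t.main}-(2)]
In this proof the constants may depend on $\Psi$ and $R_0$. By the hypothesis and Corollary~\ref{c.mono}, $\psi\asymp1$ on $(0,R_0]$. Let $B=B(x,R)$ with $R\le R_0$. Letting $r\downarrow0$ in Lemma~\ref{l.two} and using dominated convergence, we get
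\[
\fint_B|f-f_B|\,dm\lesssim R\Big(\fint_{2AB}(\operatorname{lip}_af)^p\,dm\Big)^{1/p}
\]
for Lipschitz $f$. By (R1), the same holds for $f\in N^{1,p}(X)$, with $g_f$ in place of $\operatorname{lip}_af$.

Now let $f$ be integrable on $3AB$, with an upper gradient $g$. We claim that
\begin{equation}\label{e.PIug}
\fint_B|f-f_B|\,dm\lesssim R\Big(\fint_{3AB}g^p\,dm\Big)^{1/p}.
\end{equation}
We may assume that the right side is finite. Truncate $f$ at height $n$, and multiply it by a Lipschitz function that equals $1$ on $2AB$ and is supported in $3AB$. The product lies in $N^{1,p}(X)$, and its minimal weak upper gradient is at most $g$ a.e.\ on $2AB$. Letting $n\to\infty$ gives \eqref{e.PIug}.

Let $S$ be a purely $1$-unrectifiable Borel set and let $x\in X$. By (K2), $\one_{X\setminus S}$ is an upper gradient of $d(x,\cdot)$. So \eqref{e.lower} and \eqref{e.PIug} give $m(3AB\setminus S)\gtrsim m(3AB)$ for all small balls $B$ centred at $x$. Thus $S$ has no density point, and $m(S)=0$.

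By \eqref{e.PIug} and (R2), a local $(1,q_0)$-Poincar\'e inequality holds for some $q_0\in[1,p)$. Suppose that $\VM_q$ holds for some $q\in[q_0,\infty]$, and let $\rho$ be as in \eqref{e.fuglede}. Then $\rho^{q_0}$ is integrable on balls, and $t\rho$ is an upper gradient of $d(x,\cdot)$ for every $t>0$. Letting $t\downarrow0$, we find that $d(x,\cdot)$ is a.e.\ constant on a small ball centred at $x$. This contradicts \eqref{e.lower}.
\end{proof}

\section{Proof of Theorem \ref{t.test}}\label{s.test}

Each scale provides an admissible function, and for $q>p$ we average these functions over many scales. The following lemma controls the average. It is a case of the $J$-method of real interpolation between $L^p$ and $L^\infty$ \cite{BL76}, and we include the proof.

\begin{lemma}\label{l.sum}
Let $1<p<q<\infty$ and $L>0$, and put $t_k=L\Psi(2^{-k})$. Suppose that finitely many measurable functions satisfy $0\le f_k\le b_k$ and $\int f_k^p\,dm\le b_k^pt_k$. Then
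\[
\int\Big(\sum_kf_k\Big)^qdm\le C\sum_kb_k^qt_k,
\]
where $C$ depends only on $p$, $q$ and $\Psi$.
\end{lemma}

\begin{proof}
Put $\eta(\tau)=\min\{\tau^{1/q},\tau^{1/q-1/p}\}$ and $c_k=b_kt_k^{1/q}$. By Chebyshev's inequality, the decreasing rearrangement of $f_k$ satisfies
\[
f_k^*(s)\le b_k\min\{1,(t_k/s)^{1/p}\}=s^{-1/q}c_k\,\eta(s/t_k).
\]
Duality and the inequality $\int fg\,dm\le\int_0^\infty f^*g^*\,ds$ give $\|\sum_kf_k\|_q\le\|\sum_kf_k^*\|_{L^q(0,\infty)}$. By \eqref{e.scale}, each interval $[t,2t]$ contains boundedly many of the $t_k$. So $\sum_k\eta(s/t_k)$ is bounded uniformly in $s$, and H\"older's inequality gives
\[
\Big(\sum_kf_k^*(s)\Big)^q\lesssim s^{-1}\sum_kc_k^q\,\eta(s/t_k).
\]
Integrate in $s$ and use $\int_0^\infty\eta(\tau)\,d\tau/\tau<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.test}]
\emph{(b)$\Rightarrow$(a).} Let $u\in\sF\cap C_c(X)$ with $0\le u\le1$. Let $\Lambda_u$ be the family of rectifiable curves whose endpoints $x,y$ satisfy $|u(x)-u(y)|\ge\frac12$.

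Take the functions $(1-d(z,\cdot)/s)\vee0$, with $z$ in a countable dense set and $s>0$ rational. Approximate each within $1/8$ using (D4), and truncate to $[0,1]$. This gives countably many $u$ such that every nonconstant locally rectifiable curve has a subcurve in some $\Lambda_u$. It therefore suffices to prove that $\Mod_q(\Lambda_u)=0$ for a fixed $u$. Define
\[
\rho_r(x):=\frac1r\fint_{B(x,2r)}|u-u_{B(x,2r)}|\,dm .
\]
By $\PI_p(\Psi)$, Fubini's theorem and $\VD$,
\begin{equation}\label{e.rho}
0\le\rho_r\le\frac1r,\qquad\int\rho_r^p\,dm\lesssim\psi(r)\int\frac{\G{u}(B(x,2Ar))}{m(B(x,2r))}\,dm(x)\lesssim\psi(r)\,\sE(u).
\end{equation}

Choose $r_u\in(0,1]$ such that $|u(x)-u(y)|\le\frac18$ whenever $d(x,y)\le r_u$. Let $r\le r_u$, and let $\gamma:[0,\ell]\to X$ be a curve of $\Lambda_u$ parametrized by arc length. Then $\ell>r$, so $[0,\ell]$ splits into intervals of length between $r/2$ and $r$. If $[s,t]$ is one of them and $\tau\in[s,t]$, then $B(\gamma(\tau),2r)$ contains both $B(\gamma(s),r)$ and $B(\gamma(t),r)$. Hence
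\[
|u_{B(\gamma(s),r)}-u_{B(\gamma(t),r)}|\lesssim r\rho_r(\gamma(\tau)).
\]
Averaging in $\tau$ and summing over the intervals gives
\[
\tfrac14\le|u_{B(\gamma(0),r)}-u_{B(\gamma(\ell),r)}|\lesssim\int_\gamma\rho_r\,ds .
\]
So there is $C$ such that $C\rho_r$ is admissible for $\Lambda_u$ for all $r\le r_u$.

Suppose that $q\le p$. The functions $\rho_r$, $r\le1$, vanish outside a fixed ball. By \eqref{e.rho} and H\"older's inequality, $\liminf_{r\downarrow0}\|\rho_r\|_q=0$. Thus $\Mod_q(\Lambda_u)=0$.

Suppose that $q>p$. Put $s_k=2^{-k}$ and $w_k=(s_k^q/\Psi(s_k))^{1/(q-1)}$. By \eqref{e.wiener} and \eqref{e.scale}, $\sum_{k\ge0}w_k=\infty$. Fix $k_0$ with $s_{k_0}\le r_u$, and put
\[
W_n:=\sum_{k=k_0}^nw_k,\qquad\rho:=\frac1{W_n}\sum_{k=k_0}^nw_k\rho_{s_k}.
\]
Then $C\rho$ is admissible. By \eqref{e.rho}, Lemma~\ref{l.sum} applies with $b_k=w_k/(W_ns_k)$ and with $L$ independent of $n$. It gives
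\[
\Mod_q(\Lambda_u)\lesssim W_n^{-q}\sum_{k=k_0}^nw_k^q\,\frac{\Psi(s_k)}{s_k^q}=W_n^{1-q}\longrightarrow0\qquad(n\to\infty).
\]

\emph{(a)$\Rightarrow$(b).} Suppose that (b) fails. If $q\le p$, then $r^p\lesssim\Psi(r)$ on $(0,1]$. So $[0,1]$, with Lebesgue measure and the usual $p$-energy, satisfies $\VD$ and $\PI_p(\Psi)$ but not $\VM_q$. If $q>p$, then Proposition~\ref{p.ex1} below gives a counterexample to (a).
\end{proof}

\section{Application to sub-Gaussian diffusions}\label{s.app}

Recall that $m$ is \emph{Ahlfors $\alpha$-regular} if $m(B(x,r))\asymp r^\alpha$ for all $x\in X$ and $0<r<\diam X$.

\begin{proof}[Proof of Corollary \ref{c.dim}]
Assume (a), and let $N$ be the set in Theorem~\ref{t.main}-(1). We may decrease $\kappa$ so that $\kappa\beta_2\le1$. Since $X$ is connected, $\alpha\ge1$, and so $\alpha-\kappa(\beta-p)>0$. For small $s$,
\[
m(B(x,s))\,\psi(s)^{-\kappa}\asymp s^{\alpha-\kappa(\beta-p)} .
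\]
Thinness therefore gives $\dim_{\mathrm H}N\le\alpha-\kappa(\beta-p)$, which proves (b). If (b) holds, then $m(N)=0$, and (c) follows from (K2) and \eqref{e.fuglede}. Clearly (c) implies (d). Finally, (d) implies (a) by Theorem~\ref{t.main}-(2).
\end{proof}

A Dirichlet form satisfies $\mathrm{HKE}(\beta)$, where $\beta>1$, if it has a heat kernel such that, for all $t>0$ and a.e.\ $x,y$,
\[
p_t(x,y)\le\frac{C}{m(B(x,t^{1/\beta}))}\exp\Big(-c\Big(\frac{d(x,y)^\beta}{t}\Big)^{1/(\beta-1)}\Big),
\]
and $p_t(x,y)\ge c/m(B(x,t^{1/\beta}))$ when $d(x,y)\le ct^{1/\beta}$. We write $\dim_{\mathrm{ARC}}X$ for the infimum of the Hausdorff dimensions of the Ahlfors regular metrics quasisymmetric to $d$.

\begin{corollary}
Let $(X,d,m)$ be a proper, length, Ahlfors $\alpha$-regular space. Suppose that it carries a conservative, strongly local, regular Dirichlet form satisfying $\mathrm{HKE}(\beta)$. Then the following are equivalent:
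\begin{enumerate}[label=\textup{(\alph*)}]
\item $\beta>2$;
\item $\dim_{\mathrm{ARC}}X<\alpha$;
\item $\VM_\infty$ holds;
\item some Borel set of Hausdorff dimension less than $\alpha$ has a purely $1$-unrectifiable complement.
\end{enumerate}
\end{corollary}

\begin{proof}
The equivalence of (a) and (b) is part of \cite[Theorem 1.4]{Che26}. As recorded in the proof of that theorem, on the basis of \cite{GHL15}, the form defines a regular local $2$-Dirichlet space satisfying $\PI_2(\Psi)$ and $\CAP_2(\Psi)_\le$ with $\Psi(r)=r^\beta$. Now apply Corollary~\ref{c.dim}.
\end{proof}

An \emph{Alberti representation} of a measure $\mu$ is a decomposition $\mu=\int\mu_\gamma\,dP(\gamma)$, where each $\mu_\gamma$ is absolutely continuous with respect to $\mathcal H^1$ on a bi-Lipschitz image of a compact subset of $\R$. Bate \cite{Bat15} proved that a chart of positive dimension in a Lipschitz differentiability space splits into countably many pieces, on each of which the measure has an Alberti representation. We thus recover the theorem of \cite{EBM26} quoted in Remark~\ref{r.lit}, now for general $p$ and $\Psi$.

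\begin{corollary}\label{c.lds}
In the situation of Theorem~\ref{t.main}-(1), no nonzero measure $\mu\ll m$ has an Alberti representation. In particular, $(X,d,m)$ is not a Lipschitz differentiability space with charts of positive dimension.
\end{corollary}

\begin{proof}
An Alberti representation would force $\mu(X\setminus N)=0$, while $\mu\ll m$ forces $\mu(N)=0$.
\end{proof}

\appendix
\section{Two families of energies on the interval}\label{s.ex}

Let $X=[0,1]$ with the Euclidean metric, and let $m$ be a doubling measure on $X$. Let $\nu$ be a finite non-atomic measure on $X$ with full support. Define $\sF$ to be the set of functions
\[
u(x)=u(0)+\int_{[0,x]}g\,d\nu,\quad g\in L^p(\nu),\qquad\text{and put}\quad\G{u}:=|g|^p\nu .
\]
We call this the \emph{space associated with $(m,\nu)$}. Below, $I$ denotes a nondegenerate interval, and $3I$ is the concentric interval of three times the length. We fix a sequence $(y_j)_{j\ge1}$ that is dense in $[0,1]$.

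\begin{lemma}\label{l.model}
The space associated with $(m,\nu)$ is a regular local $p$-Dirichlet space. It satisfies $\PI_p(\Psi)$ if
\begin{equation}\label{e.model}
m(I)\,\nu(I)^{p-1}\lesssim\Psi(|I|)\qquad\text{for all }I\subset X .
\end{equation}
\end{lemma}

\begin{proof}
The homeomorphism $h(x)=\nu([0,x])$ identifies $\sF$ and $\Gamma_p$ with $W^{1,p}(0,\nu(X))$ and its usual energy measures. By H\"older's inequality,
\[
(\osc_Iu)^p\le\nu(I)^{p-1}\,\G{u}(I).
\]
Taking $I=X$ shows that the norm in (D4) is equivalent to the $W^{1,p}$ norm. So (D1)--(D5) are inherited from $W^{1,p}$. The same inequality, together with \eqref{e.model} and \eqref{e.scale}, gives $\PI_p(\Psi)$.
\end{proof}

\begin{proposition}\label{p.ex1}
Let $q\in(1,\infty)$, and suppose that the integral in \eqref{e.wiener} is finite. Then there is a pair $(m,\nu)$ whose associated space satisfies $\VD$ and $\PI_p(\Psi)$, but not $\VM_q$.
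\end{proposition}

\begin{proof}
\emph{Step 1: regularizing $\Psi$.} Put $\theta(r)=\min_{r\le s\le1}\Psi(s)/s$ for $0<r\le1$, and $\theta(r)=\theta(1)$ for $r>1$. Then $\theta$ is nondecreasing, and $r\theta(r)\le\Psi(r)$ for $r\le1$. By \eqref{e.scale}, $\theta(2r)\le C_\theta\theta(r)$ for some $C_\theta>1$. The function $V:=\theta^{-1/(q-1)}$ satisfies
\[
V(r)\lesssim\int_r^2\Big(\frac{s}{\Psi(s)}\Big)^{1/(q-1)}\frac{ds}{s}\qquad(0<r\le1).
\]
By Fubini's theorem and the hypothesis, $\int_0^1V\,dr<\infty$.

\emph{Step 2: a thin Cantor set.} Put $\delta_0=1$. Choose $0<\delta_n\le\delta_{n-1}/4$ with $\int_0^{\delta_n}V\,dr\le4^{-n}$, and let
\[
K:=\Big\{\sum_{n\ge1}e_n\delta_n:e_n\in\{0,1\}\Big\}.
\]
This set is Lebesgue null. Its bounded complementary intervals consist, for each $n\ge1$, of $2^{n-1}$ intervals of length at most $\delta_n$. Hence
\begin{equation}\label{e.K1}
\int_{\{\dist(x,K)<1\}}V(\dist(x,K))\,dx\le2\int_0^1V\,dr+\sum_{n\ge1}2^n4^{-n}<\infty .
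\end{equation}
We also claim that, for every interval $I\subset\R$ and every $s>0$,
\begin{equation}\label{e.K2}
|\{x\in I:\dist(x,K)<s\}|\lesssim(s|I|)^{1/2}.
\end{equation}
We may assume that $s<|I|$. Fixing $e_1,\dots,e_n$ splits $K$ into $2^n$ pieces of generation $n$. They have diameter at most $2\delta_{n+1}$ and mutual distance at least $\delta_n/2$. Let $a$ and $b$ be the numbers of $n\ge1$ with $\delta_n>|I|$ and with $\delta_n>s$, respectively. Then $2^{b-a}\le2(|I|/s)^{1/2}$. The interval $3I$ meets at most $7$ pieces of generation $a$, and hence at most $7\cdot2^{b-a}$ pieces of generation $b$. The latter have diameter at most $2s$. This proves \eqref{e.K2}.

\emph{Step 3: the measure $m$.} For $x\in\R$ put
\[
K_j:=y_j+2^{-j}K,\qquad D_j(x):=2^j\dist(x,K_j),\qquad D:=1\wedge\inf_{j\ge1}D_j .
\]
Since $|\{D_j<1\}|\le3\cdot2^{-j}$, almost every $x$ satisfies $D_j(x)<1$ for only finitely many $j$. So $D>0$ a.e. Let $dm:=\theta(D)\,dx$ on $[0,1]$. By \eqref{e.K1} and scaling,
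\[
\int_0^1V(D)\,dx\le V(1)+\sum_j\int_{\{D_j<1\}}V(D_j)\,dx\lesssim1+\sum_j2^{-j}<\infty .
\]
By H\"older's inequality,
\[
\int_0^1\rho\,dx\le\|\rho\|_{L^q(m)}\Big(\int_0^1V(D)\,dx\Big)^{1-1/q}.
\]
So the single curve $[0,1]$ has positive $q$-modulus, and $\VM_q$ fails.

To check $\VD$, let $I\subset X$, $M:=\sup_{3I}D$ and $0<c\le\frac12$. Each $D_j$ is $2^j$-Lipschitz, and $\sup_{3I}D_j\ge M$. So $\{D_j<cM\}$ can meet $I$ only if $2^{-j}M<4|I|$. The estimate \eqref{e.K2} is scale invariant, so it also holds for $K_j$. Therefore
\[
|I\cap\{D<cM\}|\lesssim\sum_{j:\,2^{-j}M<4|I|}(c\,2^{-j}M|I|)^{1/2}\lesssim c^{1/2}|I| .
\]
Fix $c$, independent of $I$, so that the left side is at most $|I|/2$. Then
\[
m(I)\ge\tfrac12\theta(cM)|I|\gtrsim\theta(M)|I|\ge\tfrac13m(3I\cap X),
\]
which gives $\VD$.

\emph{Step 4: the measure $\nu$.} Let $\nu_j$ be a non-atomic probability measure on $K_j$, and put $\varepsilon=C_\theta^{-1/(p-1)}<1$. Let $\nu$ be the restriction of $\sum_j\varepsilon^j\nu_j$ to $X$. Every interval $I\subset X$ contains some $K_j$, so $\nu$ has full support. Let $j$ be the least index for which $K_j$ meets $I$. Then $\nu(I)\lesssim\varepsilon^j$, and $D\le2^j|I|$ on $I$. Hence
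\[
m(I)\,\nu(I)^{p-1}\lesssim|I|\,\theta(2^j|I|)\,C_\theta^{-j}\le|I|\,\theta(|I|)\le\Psi(|I|).
\]
Lemma~\ref{l.model} completes the proof.
\end{proof}

\begin{proposition}\label{p.ex2}
Let $1\le q<p$ and $\Psi(r)=r^p$. There is a pair $(m,\nu)$ whose associated space satisfies $\VD$, $\PI_p(\Psi)$, $\CAP_p(\Psi)_\le$ and $\VM_q$.
\end{proposition}

\begin{proof}
Put $a=q/p<1$ and $v(x)=\sum_j2^{-j}|x-y_j|^{-a}$. On $X$, let $d\nu=v\,dx$ and $dm=v^{1-p}\,dx$. Each summand is a Muckenhoupt $A_1$ weight with the same constant. So $\fint_Iv\,dx\lesssim\inf_Iv$ for all bounded intervals $I\subset\R$. In particular, $\inf_Iv\asymp\inf_{3I}v$. Using Jensen's inequality for the lower bound on $m(I)$, we get
\[
\nu(I)\asymp|I|\inf_Iv,\qquad m(I)\asymp|I|\big(\inf_Iv\big)^{1-p}\qquad(I\subset X).
\]
Thus $\VD$ holds and $m(I)\nu(I)^{p-1}\asymp|I|^p$. Lemma~\ref{l.model} gives $\PI_p(\Psi)$.

To build a cutoff for $B(x,r)$, set $\varphi=1$ on this ball, and let $J$ be either $[x-2r,x-r]$ or $[x+r,x+2r]$. If $J\subset X$, let $\varphi$ fall from $1$ to $0$ across $J$ as an affine function of $h(y)=\nu([0,y])$, and let it vanish beyond $J$. Otherwise keep $\varphi=1$ on that side. Each side contributes either no energy or the amount
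\[
\nu(J)^{1-p}\asymp m(J)/r^p\lesssim m(B(x,r))/r^p .
\]
This proves $\CAP_p(\Psi)_\le$.

Finally, $\rho:=v^{1/a}$ satisfies $\rho(x)\ge2^{-j/a}|x-y_j|^{-1}$ for every $j$. So it has infinite integral over every interval. Since $\int\rho^q\,dm=\int_0^1v\,dx<\infty$, \eqref{e.fuglede} holds.
\end{proof}

\end{document}
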